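\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Isotropically censored operators in arbitrary domains]{Boundary regularity of isotropically censored nonlocal operators in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
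We study nonlocal operators whose jumps are isotropic and no longer than the distance to the boundary. We prove that their boundary behavior is that of the Laplacian in every open set, with constants independent of the set. Near a boundary point, each non-negative solution agrees with a harmonic function up to a relative error that decays like a power of the scale, even when the coefficients are only measurable. For the model kernel we obtain sharp two-sided Green function estimates in arbitrary Greenian sets, and optimal $C^{1,\alpha}$ boundary estimates in $C^{1,\alpha}$ domains for all $\alpha\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting and the operator}

Let $n\geq2$, $s\in(0,1)$, and let $\Omega\subsetneq\R^n$ be an open set. Nothing is assumed about its boundary. Put $d(x)=\dist(x,\p\Omega)$. Chan \cite{Ch} introduced the operator
\[
\cL_\Omega u(x)=C_{n,s}\,d(x)^{2s-2}\,\PV\int_{B_{d(x)}(x)}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
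\qquad C_{n,s}=\frac{2n(2-2s)}{|\bS^{n-1}|},
\]
which has order $2s$ in the interior and is designed to act like $-\Delta$ at the boundary. He proved that in bounded $C^{1,1}$ domains the solutions of the Dirichlet problem are $C^{1,\alpha}$ up to the boundary, for some $\alpha>0$. We show that the agreement with the Laplacian holds in every open set, quantitatively.

We work in a larger class. Fix $\lambda\in(0,1]$ and a $1$-Lipschitz \emph{horizon} $\delta$ on $\Omega$ with $0<\delta\leq d$. Let $a(x,t)\in[\lambda,1]$ be measurable in $t$, and set
\[
\cL u(x)=\PV\int\bigl(u(x)-u(y)\bigr)J(x,y)\,dy,
\qquad
J(x,y)=\frac{C_{n,s}\,a(x,|x-y|)}{\delta(x)^{2-2s}|x-y|^{n+2s}}\,\one_{\{|x-y|<\delta(x)\}}.
\]
The operator $\cL_\Omega$ corresponds to $\delta=d$, $a\equiv1$ and $\lambda=1$. The class has the following features.

\begin{itemize}
\item The ball $B_{\delta(x)}(x)$ may touch $\p\Omega$, so a single jump can cross arbitrarily many scales.
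\item $J$ is not symmetric, and $a$ has no regularity in $x$. Hence a classical solution of a Bellman or Isaacs equation built from such operators, with a common horizon, solves a linear equation in the class.
\item The class is invariant under translations and dilations, and $\cL$ scales like an operator of order two.
\item $\cL$ annihilates harmonic functions. Solutions of $\cL u=0$ in a subset of $\Omega$ need not be harmonic.
\end{itemize}

For $E\subset\Omega$, the set of points that can be reached from $E$ in $k$ jumps is defined by
\[
E^{(0)}=E,\qquad E^{(k+1)}=\bigcup_{x\in E^{(k)}}B_{\delta(x)}(x).
\]
Let $U\subset\Omega$ be open. A function $u$ on $U^{(1)}$ is \emph{admissible in $U$} if it is integrable on $B_{\delta(x)}(x)$ for each $x\in U$, and each point of $U$ has a neighborhood in which $u\in C^{2s+\eps}$ for some $\eps>0$. Solutions are admissible functions that satisfy the equation pointwise. A \emph{non-negative solution in $U$} satisfies $\cL u=0$ in $U$ and $u\geq0$ in $U^{(1)}$.

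Unless stated otherwise, the constants $C,c>0$ are \emph{universal}: they depend only on $n$, $s$ and $\lambda$. In particular they do not depend on $\Omega$.

\subsection{Main results}

Our first theorem requires no boundary condition.

\begin{thm}[Uniform boundary Harnack principle]\label{thm:BH}
Let $z\in\p\Omega$ and $0<r\leq R$, and let $u$ be a non-negative solution in $\Omega\cap B_R(z)$. Then there is a harmonic function $h\geq0$ in $\Omega\cap B_r(z)$ such that
\[
\Bigl(1-C\Bigl(\frac rR\Bigr)^{\gamma}\Bigr)u\leq h\leq u\quad\text{in }\Omega\cap B_r(z),
\qquad \gamma=\frac{\lambda}{3n}.
\]
\end{thm}

The ratio of two solutions cannot be controlled in arbitrary open sets, since this already fails for harmonic functions. Theorem \ref{thm:BH} says that $\cL$ brings no further obstruction.

\begin{thm}[Green function]\label{thm:Green}
Let $a\equiv1$, and suppose that $-\Delta$ has a Green function $G$ in $\Omega$ (as it does if $n\geq3$ or $\Omega$ is bounded). Then there is a kernel $\cG$ such that, for $0\leq f\in C_c^\infty(\Omega)$, the function $\int\cG(\cdot,y)f(y)\,dy$ is the least non-negative function solving $\cL u=f$ in $\Omega$. For every $x$ and almost every $y$,
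\[
C^{-1}\Gamma(x,y)\leq\cG(x,y)\leq C\,\Gamma(x,y),
\qquad
\Gamma(x,y)=G(x,y)+\frac{\delta(y)^{2-2s}}{|x-y|^{n-2s}}\,\one_{\{|x-y|<\delta(y)/2\}}.
\]
\end{thm}

For bounded $\Omega$, let $\zeta=\int G(\cdot,y)\,dy$ be the torsion function. It satisfies $-\Delta\zeta=1$ and $\zeta\geq d^2/(2n)$.

\begin{thm}[Regularity up to the boundary]\label{thm:reg}
Let $\Omega$ be bounded, and let $u$ be a bounded solution of $\cL u=f$ in $\Omega$. Then $u=v+w$, where $v\in C^2(\Omega)$ solves $-\Delta v=2\lambda d^{-2}w$ and the following holds.
\begin{enumerate}
\item If $f$ is bounded and $0<\beta<\lambda/n$, then
\[
|w|\leq\frac{n\,\|f\|_{L^\infty}}{\lambda(\lambda-n\beta)}\,\zeta^{1-\beta}d^{2\beta}.
\]
\item Let $\Omega$ be a $C^{1,\alpha}$ domain, where $\alpha>0$ and $\alpha(1+\alpha)<2\lambda$. If $u\in C(\overline\Omega)$ and $u=g$ on $\p\Omega$, then
\[
\|v\|_{C^{1,\alpha}(\overline\Omega)}+\sup_\Omega\frac{|w|}{d^{1+\alpha}}
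\leq C\Bigl(\sup_\Omega d^{1-\alpha}|f|+\|g\|_{C^{1,\alpha}(\p\Omega)}\Bigr),
\]
with $C$ depending only on $n,\lambda,\alpha$ and $\Omega$.
\item In (2), suppose that $\cL=\cL_\Omega$ and that the right-hand side is finite. If $1+\alpha<2s$, or if $2s<1+\alpha<1+2s$ and $f\in C^{1+\alpha-2s}(\overline\Omega)$, then $u\in C^{1,\alpha}(\overline\Omega)$.
\end{enumerate}
\end{thm}

A solution with bounded right-hand side and zero boundary values has size at most $\zeta$. Part (1) says that $w$ is smaller by the factor $(d^2/\zeta)^\beta$, in any bounded open set. In a $C^{1,1}$ domain it gives $|w|\leq Cd^{1+\beta}$, which is a boundary expansion of the type proved in \cite{Ch}. For $\cL_\Omega$, part (2) covers every $\alpha\in(0,1)$, uniformly in $s$. Its exponent cannot be improved, because harmonic functions are solutions.

\begin{cor}[Potential theory]\label{cor:pot}
\leavevmode
\begin{enumerate}
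\item The non-negative solutions in $\Omega$ are exactly the non-negative harmonic functions.
\item Let $\Omega$ be a bounded Lipschitz domain, $z\in\p\Omega$ and $R\leq c$. If $u_1,u_2$ are non-negative solutions in $\Omega\cap B_R(z)$ that are positive there and vanish continuously on $\p\Omega\cap B_R(z)$, then
\[
\osc_{\Omega\cap B_r(z)}\log\frac{u_1}{u_2}\leq C\Bigl(\frac rR\Bigr)^{\beta}\quad\text{for }r\leq cR.
\]
Here $C,c,\beta>0$ depend also on $\Omega$.
\item Let $a\equiv1$ and let $\Omega$ be bounded. The problem $\cL u=f$ in $\Omega$, $u=g$ on $\p\Omega$, has a solution in $C(\overline\Omega)$ for all bounded, locally H\"older $f$ and all continuous $g$ if and only if every boundary point satisfies the classical Wiener criterion. The solution is unique.
\end{enumerate}
\end{cor}

\subsection{Main ideas}

By isotropy and Green's formula, the operator factors as
\[
\cL=K\circ(-\Delta),
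\]
where $K$ is an averaging operator with a non-negative kernel. We never invert $K$. Instead we use the pointwise inequality
\begin{equation}\label{eq:key}
K(x,y)\,\frac{2\lambda}{\delta(y)^2}\leq J(x,y),
\end{equation}
which holds even when $y$ is much closer to the boundary than $x$. It implies that
\[
\cL_q=K\circ(-\Delta+q)
\]
still satisfies the maximum principle whenever $0\leq q\leq2\lambda\delta^{-2}$.

Given a solution of $\cL u=f$, solve the \emph{local} equation $-\Delta v+qv=qu$ and put $w=u-v$. Then
\[
-\Delta v=qw,\qquad \cL_qw=f.
\]
The Hardy potential $q$ absorbs a fixed fraction of $w$ at each scale, whatever the shape of the boundary. Thus $w$ decays faster than $u$, and $v$ is almost harmonic. Moreover, super-solutions of $-\Delta+q$ are barriers for $w$, which gives explicit exponents. No blow-up argument is needed.

For Theorem \ref{thm:BH} the absorption has to be measured against $u$ itself, about which nothing is known near $\p\Omega$. This is done in Section \ref{sec:int}. The main step is to bound the contribution of the long jumps by the absorption term (Lemma \ref{lem:long}).

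\subsection{Related works}

The closest work is \cite{Ch}, from which we take the operator, the localized form of the maximum principle, and the comparison with $\Ds$ in \eqref{eq:frac}. Svinger \cite{Sv} studies a symmetric operator with vanishing horizon in $C^{1,1}$ domains. Variational models with vanishing horizon are developed in \cite{TD,SD}. Green function estimates for symmetric kernels that decay or blow up at a smooth boundary are proved in \cite{CKSV1,CKSV2}.

For $\Ds$, a boundary Harnack principle in arbitrary open sets is due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. It relies on jumps that leave the domain. For jumps truncated at a fixed length it can fail in non-convex Lipschitz domains \cite{KS}.

Corollary \ref{cor:pot}(1) is a converse of the mean value theorem. For averages over one ball per point, such results go back to Baxter \cite{Ba} and Veech \cite{Ve}; see also \cite{CV,HN}. Comparison with classical potentials through Green's formula is standard in that theory. The use of a Schr\"odinger operator with a Hardy potential in this context is due to Hansen and Nadirashvili \cite{HN}. Related discretizations of Brownian motion appear in \cite{LS,BL}. To our knowledge, the use of \eqref{eq:key} to obtain a maximum principle for $\cL_q$ is new, as are the local and uniform estimates above. The touching arguments in Lemmas \ref{lem:wH} and \ref{lem:step} are adapted from \cite{RS2} and \cite{CS}.

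\subsection{Generalizations}

We do not treat parabolic equations or regularity beyond $C^{1,1}$, and we do not claim that $\gamma$ is optimal. Theorem \ref{thm:Green} is stated only for $a\equiv1$. For general measurable kernels even integral Aleksandrov--Bakelman--Pucci estimates can fail \cite{JX}.

Isotropy cannot be dropped from Proposition \ref{prop:exp}, on which Theorem \ref{thm:BH} rests. Indeed, take $\delta=1$ in a large ball, and multiply the model kernel by a positive, continuous, even, non-constant function $b$ of the direction. Let $P$ be a homogeneous harmonic polynomial of least positive degree $\ell$ with $\int_{\bS^{n-1}}bP\neq0$. By Taylor expansion, the operator maps both $P$ and $|x|^2$ to non-zero constants. So some combination $u=P-c|x|^2$ is a solution that is not harmonic. The conclusion of Proposition \ref{prop:exp}, applied to $u+Ck^\ell$ with $E=B_1$ and $k\to\infty$, would make it harmonic.

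\section{Preliminary results}

\subsection{The factorization}

Fix $x\in\Omega$ and write $J(x,y)=j(t)$, where $t=|x-y|$. Define $K(x,y)=0$ for $t\geq\delta(x)$, and
\[
K(x,y)=\int_t^{\delta(x)}j(\rho)\rho^{n-1}\int_t^\rho\tau^{1-n}\,d\tau\,d\rho\quad\text{for }t<\delta(x).
\]
We write $KF(x)=\int K(x,y)F(y)\,dy$.

\begin{lem}[Kernel bounds]\label{lem:kernel}
Inequality \eqref{eq:key} holds. Moreover, for $t=|x-y|<\delta(x)$,
\begin{equation}\label{eq:K2}
c\min\{t,\delta(x)-t\}^2J(x,y)\leq K(x,y)\leq Ct^2J(x,y).
\end{equation}
\end{lem}

\begin{proof}
For $\rho>t$ we have $j(\rho)\rho^{n-1}\leq\lambda^{-1}j(t)t^{n-1}$ and $\int_t^\rho\tau^{1-n}d\tau\leq t^{1-n}(\rho-t)$. Hence
\[
K(x,y)\leq\frac{(\delta(x)-t)^2}{2\lambda}\,j(t).
\]
Since $\delta$ is $1$-Lipschitz, $\delta(x)-t\leq\delta(y)$, and \eqref{eq:key} follows.

For the lower bound in \eqref{eq:K2}, integrate only over $t<\rho<\min\{2t,\delta(x)\}$. There $j(\rho)\geq cj(t)$ and $\rho^{n-1}\int_t^\rho\tau^{1-n}d\tau\geq\rho-t$. The upper bound follows from
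\[
\int_t^\infty\rho^{-1-2s}\int_t^\rho\tau^{1-n}\,d\tau\,d\rho=\frac{t^{2-n-2s}}{2s(n-2+2s)}.\qedhere
\]
\end{proof}

\begin{lem}[Factorization]\label{lem:fact}
Let $B=B_{\delta(x)}(x)$, and let $v\in C(B)\cap L^1(B)$ be of class $C^2$ near $x$. Suppose that $-\Delta v\leq F$ in $B$ in the sense of distributions, where $F\in L^\infty_\loc(B)$ and $K|F|(x)<\infty$. Then $\cL v(x)\leq KF(x)$. In particular, $\cL v(x)=KF(x)$ if $-\Delta v=F$.
\end{lem}

\begin{proof}
Let $M_\rho$ be the mean of $v$ over $\p B_\rho(x)$, for $\rho<\delta(x)$. The difference between $v$ and the Green potential of $F$ in $B_\rho(x)$ is subharmonic. Therefore
\[
|\bS^{n-1}|\bigl(v(x)-M_\rho\bigr)\leq\int_{B_\rho(x)}F(y)\int_{|x-y|}^\rho\tau^{1-n}\,d\tau\,dy.
\]
Multiply by $j(\rho)\rho^{n-1}$, integrate over $0<\rho<\delta(x)$, and apply Fubini's theorem.
\end{proof}

Taking $v(y)=-|y-x|^2/(2n)$ gives
\begin{equation}\label{eq:K1}
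\lambda\leq K1\leq1,\qquad\text{and}\qquad K1=1\ \text{ if }a\equiv1.
\end{equation}

The letter $D$ always denotes a bounded open set with $\overline D\subset\Omega$. It is taken smooth whenever we solve a Dirichlet problem in it, and solutions with zero boundary values are extended by zero. If such a function $v\geq0$ solves $-\Delta v=F$ in $D$, with $F$ bounded and locally H\"older, then its outer normal derivative is non-positive. Hence $-\Delta v\leq F\one_D$ in $\R^n$, and
\begin{equation}\label{eq:zero}
\cL v\leq K(F\one_D)\quad\text{in }D.
\end{equation}

\subsection{The maximum principle}

Let $q$ be measurable with $0\leq q\leq2\lambda\delta^{-2}$, and define
\[
\cL_qv=\cL v+K(qv).
\]
By Lemma \ref{lem:kernel}, the last term converges absolutely for admissible $v$, and
\begin{equation}\label{eq:Lq}
\cL_qv(x)=\PV\int\bigl(v(x)-v(y)\bigr)J_q(x,y)\,dy+v(x)\,Kq(x),
\end{equation}
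where $J_q(x,y)=J(x,y)-K(x,y)q(y)$. This kernel is non-negative by \eqref{eq:key}, and positive for $y$ near $x$ by \eqref{eq:K2}. Lemma \ref{lem:fact} shows that, for admissible $v$ of class $C^2$ in $B_{\delta(x)}(x)$ and $F$ as in that lemma,
\begin{equation}\label{eq:super}
-\Delta v+qv\geq F\ \text{ in }B_{\delta(x)}(x)\quad\Longrightarrow\quad\cL_qv(x)\geq KF(x).
\end{equation}

\begin{lem}[Maximum principle]\label{lem:MP}
Let $v$ be admissible in $D$ and continuous on $\overline D$. If $\cL_qv\leq0$ in $D$ and $v\leq0$ in $D^{(1)}\setminus D$, then $v\leq0$ in $D$.
\end{lem}

\begin{proof}
Note that $\p D\subset D^{(1)}$. If $M=\max_{\overline D}v>0$, then $\{v=M\}\cap\overline D$ is a non-empty compact subset of $D$. At each of its points, \eqref{eq:Lq} gives $\int(M-v(y))J_q(x,y)\,dy\leq0$, so $v=M$ near $x$. The set is therefore also open, which is impossible.
\end{proof}

\section{Interior estimates}\label{sec:int}

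In this section and the next we fix
\[
q=\lambda\delta^{-2},\qquad\text{so that}\qquad\tfrac12J\leq J_q\leq J.
\]
If $\delta(0)=1$, then $\frac34\leq\delta\leq\frac54$ in $B_{1/4}$, and \eqref{eq:K2} gives
\begin{equation}\label{eq:pos}
J\geq c\quad\text{and}\quad K\geq c\quad\text{on }B_{1/4}\times B_{1/4}.
\end{equation}

\begin{lem}[Weak Harnack inequality]\label{lem:wH}
Let $\delta(0)=1$, $A\geq0$ and $\tilde q\in\{0,q\}$. If $v\geq0$ in $B_{1/4}^{(1)}$ and $\cL_{\tilde q}v\geq A$ in $B_{1/4}$, then
\[
A+\int_{B_{1/4}}v\leq C\inf_{B_{1/8}}v.
\]
\end{lem}

\begin{proof}
Fix $\phi\in C_c^\infty(B_{1/4})$ with $0\leq\phi\leq1$ and $\phi=1$ in $B_{1/8}$. Then $|\cL_{\tilde q}\phi|\leq C$ in $B_{1/4}$. Let $t\geq0$ be the largest number such that $t\phi\leq v$. Then $t\leq\inf_{B_{1/8}}v$, and $v-t\phi$ vanishes at some $x_1\in\supp\phi$. By \eqref{eq:Lq} and \eqref{eq:pos},
\[
A-Ct\leq\cL_{\tilde q}(v-t\phi)(x_1)=-\int(v-t\phi)(y)\,J_{\tilde q}(x_1,y)\,dy\leq-c\int_{B_{1/4}}v+Ct.\qedhere
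\]
\end{proof}

The kernel $K(x,\cdot)$ vanishes on the edge of the ball of interaction, while $J(x,\cdot)$ does not. Nevertheless \eqref{eq:key} can be reversed on average.

\begin{lem}[Long jumps]\label{lem:long}
If $u$ is a non-negative solution in $\{x\}^{(2)}$, then
\[
\int_{|y-x|\geq\delta(x)/16}u(y)J(x,y)\,dy\leq C_1K(qu)(x),
\]
with $C_1$ universal.
\end{lem}

\begin{proof}
Let $Y=\{y:\delta(x)/16\leq|y-x|<\delta(x)\}$. On $Y$ we have $J(x,\cdot)\leq C\delta(x)^{-n-2}$. Choose a maximal family of points $y_i\in Y$ such that the balls $B_{\delta(y_i)/64}(y_i)$ are disjoint. Since $\delta$ is $1$-Lipschitz, the balls $B_{\delta(y_i)/4}(y_i)$ cover $Y$.

Put $r_i=\delta(y_i)/256$. From $\delta(y_i)\leq2\delta(x)$ we get $|x-y_i|\geq8r_i$. Let $B_i'$ be the ball of radius $r_i$ centered on the segment $[y_i,x]$ at distance $2r_i$ from $y_i$. Then $B_i'\subset B_{\delta(y_i)/64}(y_i)$, so these balls are disjoint. For $y\in B_i'$, both $|x-y|$ and $\delta(x)-|x-y|$ are at least $r_i$. Hence, by \eqref{eq:K2},
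\[
K(x,y)q(y)\geq cJ(x,y)\geq c\,\delta(x)^{-n-2}\quad\text{for }y\in B_i'.
\]
Lemma \ref{lem:wH}, rescaled around $y_i$, gives $\int_{B_{\delta(y_i)/4}(y_i)}u\leq C\int_{B_i'}u$. Summing over $i$,
\[
\int_Yu(y)J(x,y)\,dy\leq C\delta(x)^{-n-2}\sum_i\int_{B_i'}u\leq CK(qu)(x).\qedhere
\]
\end{proof}

\begin{lem}[Absorption at one scale]\label{lem:step}
Let $u$ be a non-negative solution in $\{x_0\}^{(3)}$. Suppose that $v\geq0$ in $\{x_0\}^{(2)}$ and $\cL_qv\geq K(qu)$ in $\{x_0\}^{(1)}$. Then $v(x_0)\geq c_0u(x_0)$, with $c_0\in(0,1)$ universal.
\end{lem}

\begin{proof}
We may assume that $x_0=0$ and $\delta(0)=1$. Put $m=\int_{B_{1/4}}u$. By \eqref{eq:pos}, $K(qu)\geq cm$ in $B_{1/4}$. So Lemma \ref{lem:wH} gives
\begin{equation}\label{eq:m}
m\leq Cv(0).
\end{equation}
Let $Z=u-(C_1+1)v$. Then $Z\leq u$ in $\{0\}^{(2)}$. Since $\cL_qu=K(qu)$,
\begin{equation}\label{eq:Z}
\cL_qZ\leq-C_1K(qu)\quad\text{in }B_{1/4}.
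\end{equation}
In view of \eqref{eq:m}, it suffices to prove that $Z(0)\leq Cm$.

Let $\psi(x)=(1-64|x|^2)^{-n}$ in $B_{1/8}$, and $M=\sup_{B_{1/8}}Z/\psi$. We may assume that $M>0$. Then the supremum is attained at some $x_1\in B_{1/8}$. With $\rho=\frac18-|x_1|$, we have $Z(x_1)\geq cM\rho^{-n}$. Take $\eta\in(0,\frac18]$. In formula \eqref{eq:Lq} for $\cL_qZ(x_1)$, drop the last term, which is non-negative, and split the integral into three parts.

\smallskip
\noindent\textit{Short jumps: $|y-x_1|<\eta\rho$.} Here $Z(x_1)-Z(y)\geq M(\psi(x_1)-\psi(y))$. Also $\psi\leq C\psi(x_1)$ and $|D^2\psi|\leq C\rho^{-2}\psi(x_1)$. The kernel $J(x_1,\cdot)$ is even about $x_1$, and $K(x_1,\cdot)q$ has bounded integral over this region. So this part is at least $-C\rho^{-2s}Z(x_1)$.

\smallskip
\noindent\textit{Intermediate jumps: $\eta\rho\leq|y-x_1|<\delta(x_1)/16$.} This region lies in $B_{1/4}$. Using $Z\leq u$ and $\frac12J\leq J_q\leq J$, this part is at least
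\[
c(\eta\rho)^{-2s}Z(x_1)-C(\eta\rho)^{-n-2s}m.
\]

\noindent\textit{Long jumps: $|y-x_1|\geq\delta(x_1)/16$.} By $Z\leq u$ and Lemma \ref{lem:long}, this part is at least $-C_1K(qu)(x_1)$.

\smallskip
Comparing the sum with \eqref{eq:Z}, we obtain
\[
(c\eta^{-2s}-C)\,Z(x_1)\leq C\eta^{-n-2s}\rho^{-n}m.
\]
Fixing $\eta$ small and universal gives $M\leq Cm$. Finally, $Z(0)\leq M\psi(0)=M$.
\end{proof}

\section{Boundary Harnack principle}

\subsection{Splitting of a solution}

\begin{lem}[Splitting]\label{lem:split}
Let $u$ be a non-negative solution in an open set $V\subset\Omega$. Then $u=v+w$ in $V$, where $v\in C^2(V)$, $0\leq w\leq u$ and $-\Delta v=qw$. Moreover,
\begin{align}
\cL_qw(x)&=0&&\text{if }\{x\}^{(1)}\subset V,\label{eq:w0}\\
w(x)&\leq C\theta^ku(x)&&\text{if }\{x\}^{(k)}\subset V,\label{eq:wdecay}
\end{align}
with $\theta\in(0,1)$ universal.
\end{lem}

\begin{proof}
For $\overline D\subset V$, let $v_D\geq0$ solve $-\Delta v_D+qv_D=qu$ in $D$ with zero boundary values. By \eqref{eq:zero},
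\[
\cL_{q\one_D}(v_D-u)\leq0\quad\text{in }D.
\]
Lemma \ref{lem:MP} gives $v_D\leq u$. As $D$ increases to $V$, the functions $v_D$ increase, by the classical maximum principle. By Schauder estimates their limit $v$ is in $C^2(V)$. It satisfies $0\leq v\leq u$ and $-\Delta v=qw$, where $w=u-v$. If $\{x\}^{(1)}\subset V$, Lemma \ref{lem:fact} gives $\cL v(x)=K(qw)(x)$, which is \eqref{eq:w0}.

We show by induction on $i$ that $w(x)\leq(1-c_0)^iu(x)$ whenever $\{x\}^{(2i+1)}\subset V$. The case $i=0$ is clear. Let $\{x\}^{(2i+3)}\subset V$. By the induction hypothesis,
\[
\tilde v=u-(1-c_0)^{-i}w\geq0\quad\text{in }\{x\}^{(2)}.
\]
By \eqref{eq:w0}, $\cL_q\tilde v=K(qu)$ in $\{x\}^{(1)}$. Lemma \ref{lem:step} gives $\tilde v(x)\geq c_0u(x)$, which is the claim for $i+1$. Thus \eqref{eq:wdecay} holds with $\theta=\sqrt{1-c_0}$.
\end{proof}

The function $v$ is only almost harmonic. It can be corrected without any loss.

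\begin{lem}[Harmonic replacement]\label{lem:repl}
In Lemma \ref{lem:split}, let $E$ be open with $E^{(1)}\subset V$, and suppose that $w\leq\sigma u$ in $E^{(1)}$. Then there is a harmonic function $h$ in $E$ with $(1-\sigma)u\leq h\leq u$.
\end{lem}

\begin{proof}
For $\overline D\subset E$, let $\phi_D\geq0$ solve $-\Delta\phi_D=qw$ in $D$ with zero boundary values. By \eqref{eq:zero} and \eqref{eq:w0},
\[
\cL\phi_D\leq K(qw)=-\cL w\quad\text{in }D.
\]
Lemma \ref{lem:MP}, with zero potential, gives $\phi_D+w-\sigma u\leq0$. As $D$ increases to $E$, the functions $\phi_D$ increase to a solution of $-\Delta\phi=qw$ in $E$. Then $h=v-\phi$ is harmonic, and $u-h=w+\phi$ lies between $0$ and $\sigma u$.
\end{proof}

\begin{prop}[Exponential approximation]\label{prop:exp}
Let $E\subset\Omega$ be open, $k\geq1$, and let $u$ be a non-negative solution in $E^{(k)}$. Then there is a harmonic function $h$ in $E$ with $(1-C\theta^k)u\leq h\leq u$.
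\end{prop}

\begin{proof}
Take $V=E^{(k)}$. By \eqref{eq:wdecay}, $w\leq C\theta^{k-1}u$ in $E^{(1)}$. Apply Lemma \ref{lem:repl}.
\end{proof}

For instance, if $B_1\subset\Omega$ and $\delta\leq\eps$, then non-negative solutions in $B_1$ are harmonic in $B_{1/2}$ up to a relative error $Ce^{-c/\eps}$.

\subsection{The estimate at a boundary point}

\begin{proof}[Proof of Theorem \ref{thm:BH}]
Assume that $z=0$ and $R=1$, and write $\Omega_r=\Omega\cap B_r$. Since $\delta(x)\leq d(x)\leq|x|$, we have $\Omega_r^{(1)}\subset\Omega_{2r}$. By Proposition \ref{prop:exp}, there are a universal $r_0\in(0,\frac14)$ and a harmonic function $h_0$ in $\Omega_{4r_0}$ with $u/2\leq h_0\leq u$. Let $u=v+w$ be given by Lemma \ref{lem:split} with $V=\Omega_1$.

\smallskip
\noindent\textit{Step 1: A barrier.} Put $H=2h_0\,(|x|/r_0)^\gamma$. For $x\in\Omega_{2r_0}$ the function $h_0$ is non-negative and harmonic in $B_{d(x)}(x)$, so $|\nabla h_0|\leq nh_0/d$. Using $|x|\geq d$ and $\gamma=\lambda/(3n)$, we get
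\[
\Delta H\leq\gamma(\gamma+3n-2)\,d^{-2}H\leq qH\quad\text{in }\Omega_{2r_0}.
\]
By \eqref{eq:super}, $\cL_qH\geq0$ in $\Omega_{r_0}$.

\smallskip
\noindent\textit{Step 2: Comparison.} In $\Omega_{2r_0}\setminus\Omega_{r_0}$ we have $w\leq u\leq H$. Since $\delta$ is $1$-Lipschitz, $\{x\}^{(k)}\subset B_{2^k\delta(x)}(x)$. So by \eqref{eq:wdecay}, for each $\eps>0$ there is $\delta_\eps>0$ such that $w\leq\eps u$ at all points of $\Omega_{2r_0}$ where $\delta\leq\delta_\eps$. As $\cL_qu\geq0$, Lemma \ref{lem:MP} applies to $w-H-\eps u$ in $\Omega_{r_0}\cap\{\delta>\delta_\eps\}$. Letting $\eps\to0$,
\[
w\leq H\leq2(|x|/r_0)^\gamma u\quad\text{in }\Omega_{r_0}.
\]
For $r\leq r_0/2$, Lemma \ref{lem:repl} with $E=\Omega_r$ gives $h$ with the stated bounds. Enlarge $C$ so that $C(r_0/2)^\gamma\geq1$. Whenever $Cr^\gamma\geq1$, we take $h=0$ instead.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pot}(1) and (2)]
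A non-negative harmonic function is integrable on every ball in $\Omega$, and is a solution by Lemma \ref{lem:fact}. Conversely, if $u$ is a non-negative solution in $V=\Omega$, then $w=0$ by \eqref{eq:wdecay}. So $u=v$ is harmonic.

For (2), let $\rho=\sqrt{rR}$, and let $h_1,h_2$ be given by Theorem \ref{thm:BH} in $\Omega\cap B_\rho(z)$. If $r/R$ is small, then $|\log(h_i/u_i)|\leq C(\rho/R)^\gamma$. In particular $h_1,h_2$ are positive and vanish continuously on the boundary. The classical boundary Harnack principle \cite{JK} states that the oscillation of $\log(h_1/h_2)$ in $\Omega\cap B_r(z)$ is at most $C(r/\rho)^{\beta'}$, for some $\beta'>0$ depending on $\Omega$. Take $\beta=\frac12\min\{\gamma,\beta'\}$.
\end{proof}

\section{Regularity up to the boundary}

In this section $\Omega$ is bounded and $q=2\lambda d^{-2}\leq2\lambda\delta^{-2}$. With this potential, the maximum principle needs no condition on $\p\Omega$.

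\begin{lem}[Phragm\'en--Lindel\"of principle]\label{lem:PL}
Let $U\subset\Omega$ be open, and let $Z\in C(\Omega)$ be bounded and admissible in $U$. If $\cL_qZ\leq0$ in $U$ and $Z\leq0$ in $\Omega\setminus U$, then $Z\leq0$ in $\Omega$.
\end{lem}

\begin{proof}
Let $\varrho\in C^\infty(\Omega)$ be a regularized distance \cite[Chapter VI]{St}, so that $cd\leq\varrho\leq Cd$, $|\nabla\varrho|\leq C$ and $|D^2\varrho|\leq C/d$. For small $\eta\in(0,1)$,
\[
\Delta\varrho^{-\eta}\leq C\eta\,d^{-2}\varrho^{-\eta}\leq q\varrho^{-\eta}.
\]
The function $\varrho^{-\eta}$ is admissible, because $d(y)\geq\delta(x)-|x-y|$. By \eqref{eq:super}, $\cL_q\varrho^{-\eta}\geq0$. For each $\eps>0$, the function $Z-\eps\varrho^{-\eta}$ is negative in a strip $\{d\leq d_\eps\}$. Apply Lemma \ref{lem:MP} to it in $U\cap\{d>d_\eps\}$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
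\textit{Step 1: The splitting.} Let $v_D$ solve $-\Delta v_D+qv_D=qu$ in $D$ with zero boundary values. Then $|v_D|\leq\|u\|_{L^\infty}$. Along a subsequence of an exhaustion of $\Omega$, the $v_D$ converge in $C^2_\loc(\Omega)$ to a function $v$. With $w=u-v$, Lemma \ref{lem:fact} gives
\[
-\Delta v=qw,\qquad\cL_qw=f,\qquad|w|\leq2\|u\|_{L^\infty}.
\]

\noindent\textit{Step 2: Arbitrary open sets.} For $z\in\p\Omega$, put $\Phi_z=\zeta^{1-\beta}|x-z|^{2\beta}$. By the concavity of the geometric mean,
\[
\frac{\Delta\Phi_z}{\Phi_z}\leq(1-\beta)\frac{\Delta\zeta}{\zeta}+\beta\,\frac{\Delta|x-z|^2}{|x-z|^2}\leq\frac{2n\beta}{d^2}.
\]
Since $\Phi_z\geq d^2/(2n)$, it follows that $-\Delta\Phi_z+q\Phi_z\geq(\lambda-n\beta)/n$. By \eqref{eq:super} and \eqref{eq:K1},
\[
\cL_q\Phi_z\geq\lambda(\lambda-n\beta)/n.
\]
Compare $\pm w$ with a multiple of $\Phi_z$, using Lemma \ref{lem:PL} with $U=\Omega$. Taking the infimum over $z$ proves (1).

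\smallskip
\noindent\textit{Step 3: $C^{1,\alpha}$ domains.} Note that $\alpha<1$. Normalize so that $|f|\leq d^{\alpha-1}$ and $\|g\|_{C^{1,\alpha}}\leq1$. In this step, constants depend only on $n,\lambda,\alpha$ and $\Omega$. We have $d(y)\leq2d(x)$ for $y\in B_{\delta(x)}(x)$, so \eqref{eq:K1} gives
\begin{equation}\label{eq:Kd}
K(d^{\alpha-1})\geq\tfrac\lambda2\,d^{\alpha-1}.
\end{equation}
Let $\xi\in C^{1,\alpha}(\overline\Omega)$ solve $-\Delta\xi=d^{\alpha-1}$ with zero boundary values; see Lemma \ref{lem:Poisson}. By \eqref{eq:Kd}, $\cL\xi\geq\frac\lambda2d^{\alpha-1}$. Apply Lemma \ref{lem:MP}, with zero potential, to $\pm u-1-\eps-\frac2\lambda\xi$ away from a thin boundary strip. This gives $|u|\leq C$, and hence $|w|\leq C$.

By the Hopf lemma in $C^{1,\alpha}$ domains \cite{Wi}, $cd\leq\xi\leq Cd$. Taylor expansion at the nearest boundary point then shows that $d|\nabla\xi|/\xi\to1$ uniformly as $d\to0$. Since $\xi$ is superharmonic and $\alpha(1+\alpha)<2\lambda$, there is $d_0>0$ such that
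\[
(-\Delta+q)\xi^{1+\alpha}\geq\frac{\xi^{1+\alpha}}{d^2}\Bigl(2\lambda-\alpha(1+\alpha)\frac{d^2|\nabla\xi|^2}{\xi^2}\Bigr)\geq c\,d^{\alpha-1}\quad\text{in }\{d<2d_0\}.
\]
By \eqref{eq:super} and \eqref{eq:Kd}, $\cL_q\xi^{1+\alpha}\geq cd^{\alpha-1}$ in $U=\{d<d_0\}$. Lemma \ref{lem:PL} applies to $\pm w-C\xi^{1+\alpha}$ for large $C$, and yields $|w|\leq Cd^{1+\alpha}$. Therefore $v=g$ on $\p\Omega$ and $|\Delta v|\leq Cd^{\alpha-1}$. Lemma \ref{lem:Poisson} completes the proof of (2).

\smallskip
\noindent\textit{Step 4: Global regularity.} Constants may now depend on all the data. Fix $x_0\in\Omega$, let $\rho=d(x_0)$, and let $\ell$ be the first-order Taylor polynomial of $v$ at $x_0$. Define
\[
\tilde u(x)=\rho^{-1-\alpha}(u-\ell)(x_0+\rho x)
\]
if $|x|<2$ and $x_0+\rho x\in\Omega$, and $\tilde u(x)=0$ otherwise. By (2), $|\tilde u|\leq C$. In $B_{1/2}$ it solves the rescaled equation, with right-hand side $\rho^{1-\alpha}f(x_0+\rho x)$. Lemma \ref{lem:intfrac} gives $\|\tilde u\|_{C^{1,\alpha}(B_{1/4})}\leq C$. Thus
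\[
[\nabla u]_{C^\alpha(B_{\rho/4}(x_0))}\leq C,\qquad|\nabla u(x_0)-\nabla v(x_0)|\leq C\rho^\alpha.
\]
The first bound controls $|\nabla u(x_0)-\nabla u(x_1)|$ when $|x_0-x_1|<\rho/4$. The second, used at both points together with $v\in C^{1,\alpha}(\overline\Omega)$, controls it in the remaining case. This proves (3).
\end{proof}

\section{Existence and the Green function}

From now on $a\equiv1$. The operator does not couple different components of $\Omega$, so we construct solutions in one component at a time. We use the decomposition \eqref{eq:frac} from the appendix:
\[
\kappa\,\cL v=\Ds v-Tv.
\]

\subsection{Existence}

\begin{lem}[Dirichlet problem]\label{lem:exist}
Let $f$ be locally H\"older in $\Omega$. For each smooth domain $D$ there is a unique $u_D\in C(\R^n)$ solving $\cL u_D=f$ in $D$ and vanishing outside $D$. If the $u_D$ are uniformly bounded along an exhaustion of $\Omega$, then a subsequence converges to a solution of $\cL u=f$ in $\Omega$.
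\end{lem}

\begin{proof}
The solution operator $G_D^s$ of the Dirichlet problem for $\Ds$ maps $L^\infty(D)$ boundedly into $C^s(\R^n)$ \cite[Proposition 1.1]{RS1}. So $G_D^sT$ is compact on the space of continuous functions vanishing outside $D$. A solution of
\[
u-G_D^sTu=G_D^s(\kappa f)
\]
is H\"older continuous. Hence $Tu+\kappa f$ is H\"older in $D$, and $u$ is a classical solution by \eqref{eq:Schauder}. By Lemma \ref{lem:MP}, $f=0$ implies $u=0$. The Fredholm alternative gives existence and uniqueness. The last assertion follows from Lemma \ref{lem:intfrac} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pot}(3)]
Since $\cL\zeta=1$, Lemma \ref{lem:MP} gives $|u_D|\leq\|f\|_{L^\infty}\zeta$. So there is a solution with $|u|\leq\|f\|_{L^\infty}\zeta$. If all boundary points are regular, then $\zeta$ vanishes continuously on $\p\Omega$, and we add to $u$ the harmonic extension of $g$. Uniqueness follows from Lemma \ref{lem:MP}. Conversely, bounded solutions with $f=0$ are harmonic by Corollary \ref{cor:pot}(1). So solvability for $\cL$ implies solvability of the classical Dirichlet problem.
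\end{proof}

\subsection{The barriers}

Suppose that the Green function $G$ exists and that $\delta(0)=1$. Let $r\in(0,\frac1{32})$ be a universal constant, to be fixed in Lemma \ref{lem:sub}. In this subsection,
\begin{equation}\label{eq:f}
0\leq f\in C_c^\infty(B_r),\qquad\int f=1.
\end{equation}
For $0<\tau<n$, let $I_\tau$ be the Riesz potential, whose kernel is a positive multiple of $|x|^{\tau-n}$. Put $U=I_{2s}(\kappa f)$. Since $\kappa f$ is Lipschitz, $U$ is locally of class $C^{2s+\eps}$, and it is smooth outside $B_r$. We have $\Ds U=\kappa f$, and $U$ is comparable to $\int|x-y|^{2s-n}f(y)\,dy$ with constants independent of $r$.

Fix smooth functions $\mu,\mu_1$ with values in $[0,1]$ such that
\[
\mu=1\text{ in }B_{1/4},\quad\supp\mu\subset B_{1/2},\qquad
\mu_1=1\text{ in }B_{r/2},\quad\supp\mu_1\subset B_r.
\]
Their Green potentials $G\mu$ and $G\mu_1$ are bounded and smooth in $\Omega$.

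\begin{lem}[Super-solution]\label{lem:sup}
There is an admissible function $\Psi$ with $0\leq\Psi\leq CU\one_{B_{1/8}}$ such that $\cL(\Psi+CG\mu)\geq f$ in $\Omega$.
\end{lem}

\begin{proof}
Fix $\tau\in(2s,\min\{4s,2\})$ and a cutoff $\chi\in C_c^\infty(B_{1/8})$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{1/16}$. Let $\Psi=\chi\,(U+I_\tau f)$. The function $(1-\chi)(U+I_\tau f)$ is universally bounded in $C^2(\R^n)$. Hence
\[
\Ds\Psi\geq\kappa f+I_{\tau-2s}f-C.
\]
In $B_{1/4}$ we have $T\Psi\leq C\Psi\leq I_{\tau-2s}f+C$. The last inequality holds because $\tau-2s<2s<\tau$, so that the kernel of $I_{\tau-2s}$ is the most singular of the three. Thus $\cL\Psi\geq f-C$ in $B_{1/4}$, where $K\mu\geq c$ by \eqref{eq:pos}.

Now let $x\in\Omega\setminus B_{1/4}$. Since $\|\Psi\|_{L^1}\leq C$,
\[
\cL\Psi(x)\geq-C\sup_{y\in B_{1/8}}J(x,y).
\]
Take $y\in B_{1/8}$ with $J(x,y)>0$. Consider the ball of radius $\frac1{32}$ centered on $[y,x]$ at distance $\frac1{16}$ from $y$. It lies in $B_{1/4}$, and its points $y'$ satisfy $\frac1{32}\leq|x-y'|\leq|x-y|-\frac1{32}$. By \eqref{eq:K2}, $K(x,y')\geq cJ(x,y)$ there. Hence $K\mu(x)\geq cJ(x,y)$. Since $\cL G\mu=K\mu$, the lemma follows.
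\end{proof}

\begin{lem}[Lower bound]\label{lem:sub}
If $r$ is small and universal, then every $u\geq0$ solving $\cL u=f$ in $\Omega$ satisfies
\[
u\geq\tfrac12U\one_{B_{2r}}+c\,G\mu_1.
\]
\end{lem}

\begin{proof}
Choose a universal $A>0$ with $U\leq A/2$ outside $B_{1/8}$. Then fix $r$ so small that $U\geq2A$ in $B_{2r}$. The function $S=(U-A)_+$ vanishes outside $B_{1/8}$, and $S\geq U/2\geq A$ in $B_{2r}$. At a point $x$ with $S(x)>0$ we have $TS(x)\geq0$ and
\[
\Ds S(x)=\kappa f(x)-c_{n,s}\int\frac{(A-U)_+(y)}{|x-y|^{n+2s}}\,dy\leq\kappa f(x)-c.
\]
So $\cL S\leq f-c_1$ in $\{S>0\}$, with $c_1>0$ universal.

Let $D\supset\overline{B_{1/2}}$, and let $\phi_D$ solve $-\Delta\phi_D=\mu_1$ in $D$ with zero boundary values. Put $\eps=\frac12\min\{c_1,A\}$. We claim that $S+\eps\phi_D\leq u$. If not, the difference has a positive maximum $M$, attained on a compact subset of $D$. Let $x$ be a boundary point of that subset. The function $Z=u-\eps\phi_D+M$ satisfies $Z\geq S$ in $\Omega$ and $Z(x)=S(x)$. By \eqref{eq:zero},
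\[
\cL Z(x)\geq f(x)-\eps K\mu_1(x).
\]

\noindent\textit{Case 1: $S(x)>0$.} Then $\cL Z(x)\leq\cL S(x)\leq f(x)-c_1$. This contradicts $K\mu_1\leq1$.

\smallskip
\noindent\textit{Case 2: $S(x)=0$.} Then $\cL Z(x)=-\int Z(y)J(x,y)\,dy$. By \eqref{eq:key} and $A\mu_1\leq S\leq Z$,
\[
\eps K\mu_1(x)\leq\eps\int\mu_1(y)J(x,y)\,dy\leq\frac12\int Z(y)J(x,y)\,dy.
\]
Hence the last integral vanishes, and $Z=S=0$ near $x$. This contradicts the choice of $x$.

\smallskip
The claim is proved. Let $D$ increase to $\Omega$, so that $\phi_D$ increases to $G\mu_1$.
\end{proof}

\subsection{Two-sided estimates}

\begin{proof}[Proof of Theorem \ref{thm:Green}]
Write $\Gamma f=\int\Gamma(\cdot,y)f(y)\,dy$. Suppose first that $\delta(0)=1$ and that $f$ satisfies \eqref{eq:f}. By Lemmas \ref{lem:MP} and \ref{lem:sup}, the functions $u_D$ increase with $D$ and are bounded by $\Psi+CG\mu$. By Lemma \ref{lem:exist}, their limit $u$ is a solution. By Lemma \ref{lem:MP}, it is the least non-negative one.

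\smallskip
\noindent\textit{Upper bound.} Clearly $\Psi\leq C\Gamma f$. For $y\in B_r$, the mean value inequality for the superharmonic function $G(x,\cdot)$ on $B_{3/4}(y)$ gives $G\mu(x)\leq CG(x,y)$. Hence $u\leq C\Gamma f$.

\smallskip
\noindent\textit{Lower bound.} By Lemma \ref{lem:sub}, it suffices to show that $\Gamma f\leq C(U\one_{B_{2r}}+G\mu_1)$. Let $G_{B_1}$ be the Green function of $B_1\subset\Omega$.

If $x\notin B_{2r}$, Harnack's inequality for $G(x,\cdot)$ gives $Gf(x)\leq CG\mu_1(x)$. The second term of $\Gamma$ contributes at most
\[
C\one_{B_{3/4}}(x)\leq CG_{B_1}\mu_1(x)\leq CG\mu_1(x).
\]
If $x\in B_{2r}$, the second term contributes at most $CU(x)$. The function $G(x,\cdot)-G_{B_1}(x,\cdot)$ is non-negative and harmonic in $B_1$, and $G_{B_1}(x,y)\leq C|x-y|^{2s-n}$. Hence $Gf(x)\leq CU(x)+CG\mu_1(x)$.

\smallskip
\noindent\textit{General data.} Every $0\leq f\in C_c^\infty(\Omega)$ is a finite sum of non-negative test functions, each supported in a ball $B_{r\delta(y_0)}(y_0)$. The map $f\mapsto u_D$ is linear, and the estimate is invariant under translations and dilations. So the least non-negative solution $u=\lim u_D$ exists, and $C^{-1}\Gamma f\leq u\leq C\Gamma f$. For fixed $x$, the functional $f\mapsto u(x)$ is therefore a measure lying between $C^{-1}\Gamma(x,y)\,dy$ and $C\Gamma(x,y)\,dy$. Its density is $\cG(x,\cdot)$.
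\end{proof}

\appendix

\section{Auxiliary estimates}

\begin{lem}[Poisson equation]\label{lem:Poisson}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$. Let $F$ be locally H\"older with $|F|\leq d^{\alpha-1}$, and let $g\in C^{1,\alpha}(\p\Omega)$. The problem $-\Delta v=F$ in $\Omega$, $v=g$ on $\p\Omega$, has a unique solution in $C^2(\Omega)\cap C(\overline\Omega)$, and
\[
\|v\|_{C^{1,\alpha}(\overline\Omega)}\leq C(n,\alpha,\Omega)\bigl(1+\|g\|_{C^{1,\alpha}(\p\Omega)}\bigr).
\]
\end{lem}

\begin{proof}
Extend $F$ by zero. Then $\int_{B_\rho(x)}|F|\leq C\rho^{n-1+\alpha}$ for all balls. Let $N$ be the Newtonian potential of $F$. For $t=|x-x'|$, summation over dyadic annuli gives
\[
|\nabla N(x)-\nabla N(x')|\leq C\sum_{i\geq0}(2^{-i}t)^\alpha+Ct\sum_{i\geq0}(2^it)^{\alpha-1}\leq Ct^\alpha.
\]
The same summation bounds $N$ and $\nabla N$ on $\overline\Omega$. The harmonic function with boundary values $g-N$ obeys a $C^{1,\alpha}(\overline\Omega)$ estimate by Kellogg's theorem \cite[Theorems 8.33 and 8.34]{GT}. Add it to $N$.
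\end{proof}

Now let $a\equiv1$, and let $c_{n,s}$ be the normalizing constant of $\Ds$. For a bounded admissible function $v$, extended by zero, we have
\begin{equation}\label{eq:frac}
\kappa\,\cL v=\Ds v-Tv,\qquad\kappa=\frac{c_{n,s}}{C_{n,s}}\,\delta^{2-2s},
\end{equation}
where
\[
Tv(x)=\frac{c_{n,s}|\bS^{n-1}|}{2s}\,\frac{v(x)}{\delta(x)^{2s}}-c_{n,s}\int_{|y-x|\geq\delta(x)}\frac{v(y)}{|x-y|^{n+2s}}\,dy.
\]
The last integral is locally Lipschitz in $x$, with norm controlled by $\|v\|_{L^\infty}$. Indeed, the balls $B_{\delta(x)}(x)$ and $B_{\delta(x')}(x')$ differ only within a shell of thickness $4|x-x'|$.

We recall the interior estimates for $\Ds$ \cite[Section 2]{RS1}. If $v$ is bounded in $\R^n$ and $\Ds v=F$ in $B_1$, then
\begin{equation}\label{eq:Schauder}
\begin{aligned}
\|v\|_{C^\beta(B_{1/2})}&\leq C\bigl(\|v\|_{L^\infty(\R^n)}+\|F\|_{L^\infty(B_1)}\bigr)&&\text{if }0<\beta<2s,\\
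\|v\|_{C^{2s+\beta}(B_{1/2})}&\leq C\bigl(\|v\|_{L^\infty(\R^n)}+\|F\|_{C^\beta(B_1)}\bigr)&&\text{if }0<\beta<1,\ 2s+\beta\notin\mathbb N,
\end{aligned}
\end{equation}
with $C$ depending on $n,s$ and $\beta$.

\begin{lem}[Interior regularity]\label{lem:intfrac}
Let $a\equiv1$ and $\delta(0)=1$, and let $v$ be a bounded solution of $\cL v=f$ in $B_{1/2}$. Then both estimates in \eqref{eq:Schauder} hold with $B_{1/4}$ on the left, and with the norm of $f$ in $B_{1/2}$ in place of that of $F$.
\end{lem}

\begin{proof}
By \eqref{eq:frac}, $\Ds v=Tv+\kappa f$, and the first estimate follows. For $\beta'<1$, the $C^{\beta'}$ norm of $Tv$ in a ball is controlled by that of $v$ and by $\|v\|_{L^\infty}$. Finitely many applications of the second estimate in \eqref{eq:Schauder}, in shrinking balls, give the result.
\end{proof}

\end{document}
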